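\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\NP}{\mathsf{NP}}

\title{The Approximability of Speed Scaling for Flow Time plus Energy:\\ Hardness and Approximation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of minimizing total weighted flow time plus energy on one processor with a given set of speeds. Antoniadis, Graafsma, Hoeksma and Vlasiou showed that it is $\NP$-hard both for unit weights and for unit sizes, and asked for its exact approximability. We answer this question.

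For unit weights we give a fully polynomial-time approximation scheme (FPTAS), where the best ratio known was~$2$. It also applies under a hard energy budget. For arbitrary weights and sizes we give a polynomial-time approximation scheme (PTAS).

In contrast, we prove that weighted unit-size jobs admit no FPTAS unless $\mathsf{FPT}=\mathsf{W[1]}$, and that this case is $\NP$-hard on every fixed processor, even one with a single speed. In particular, the classical problem $1\,|\,r_j,p_j=p,\mathrm{pmtn}\,|\sum w_jC_j$ is $\NP$-hard.
\end{abstract}

\section{Introduction}

A processor that runs more slowly uses less energy, but keeps its users waiting longer. \emph{Speed scaling} leaves this choice to the scheduler, which must decide at each moment both what to run and how fast to run it.

In the standard model, each of $n$ jobs has a release time, a volume and a weight, and jobs may be preempted. Each available speed has a power consumption. The \emph{flow time} of a job is the time from its release to its completion. The goal is to minimize total weighted flow time plus energy, or total weighted flow time under an energy budget.

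We use the notation $\star$-$\star\star\star\star$ of Barcelo et al.~\cite{BKNPS}. Its entries specify flow plus energy (FE) or a budget (B); integral (I) or fractional (F) flow; discrete (D) or continuous (C) speeds; weighted (W) or unweighted (U) jobs; and arbitrary (A) or unit (U) sizes.

Unweighted unit-size jobs can be scheduled efficiently~\cite{PUW,AF,BKNPS,AGHV}. At the other extreme, the variants $\star$-IDWA are strongly $\NP$-hard even with one speed~\cite{LLLR}. Between these, Barcelo et al.~\cite{BKNPS} proved that B-IDUA and B-IDWU are $\NP$-hard, and Antoniadis, Graafsma, Hoeksma and Vlasiou~\cite{AGHV} proved the same for FE-IDUA and FE-IDWU. These four reductions go back to \textsc{SubsetSum}, so they leave room for an FPTAS. The known algorithms were far from that. For FE-IDUA, the best ratio was~$2$, achieved by an online algorithm~\cite{ALW,BCP}. For FE-IDWA, we know of no earlier constant-factor approximation. The exact approximability of the hard variants is posed as a question in~\cite{AGHV}.

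\paragraph*{Our contribution}
We determine which type of approximation scheme exists for each hard variant FE-ID$\star\star$. Our first result, proved in Section~\ref{sec:hard}, strengthens the hardness of FE-IDWU.

\begin{theorem}\label{thm:hard}
Fix any finite set of speeds and power consumptions, possibly with only one positive speed. On this processor, FE-IDWU and B-IDWU are $\NP$-hard. Unless $\mathsf{FPT}=\mathsf{W[1]}$, they have neither an FPTAS nor a pseudo-polynomial algorithm. The same holds for $1\,|\,r_j,p_j=p,\mathrm{pmtn}\,|\sum w_jC_j$.
\end{theorem}

The reduction for FE-IDWU in~\cite{AGHV} tailors the processor to the input, and it creates exponentially many jobs, which are encoded by their multiplicities. Ours lists every job. It shows that this variant is hard even when there are no speeds to choose. We reduce from \textsc{Clique}. Tiny differences in release times force light jobs to be completed ahead of their turn. The choice of such a job affects the cost again much later, when its turn would have come. The waiting jobs therefore act as a memory.

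For unit weights the situation is different, as we show in Section~\ref{sec:fptas}.

\begin{theorem}\label{thm:fptas}
FE-IDUA and B-IDUA admit an FPTAS. The budget is not exceeded.
\end{theorem}

The reason is that schedules following the shortest remaining processing time rule (SRPT) have a recursive structure, whatever the speeds. Section~\ref{sec:ptas} treats the general case.

\begin{theorem}\label{thm:ptas}
FE-IDWA admits a PTAS.
\end{theorem}

In both theorems the speeds are part of the input. For flow plus energy, both extend to continuous power functions (Appendix~\ref{app:cont}). The resulting classification is as follows.

\begin{center}
\begin{tabular}{lll}
Variant & Algorithm & Lower bound\\\hline
FE-IDUU & polynomial~\cite{BKNPS,AGHV} & \\
FE-IDUA & FPTAS (Theorem~\ref{thm:fptas}) & $\NP$-hard~\cite{AGHV}\\
FE-IDWU & PTAS (Theorem~\ref{thm:ptas}) & no FPTAS unless $\mathsf{FPT}=\mathsf{W[1]}$ (Theorem~\ref{thm:hard})\\
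FE-IDWA & PTAS (Theorem~\ref{thm:ptas}) & no FPTAS unless $\mathsf P=\NP$~\cite{LLLR}
\end{tabular}
\end{center}

Theorem~\ref{thm:ptas} extends the fixed-speed PTAS of Armbruster, Rohwedder and Wiese~\cite{ARW}. Their dynamic program makes separate decisions on each time scale. The obstacle in our setting is that all scales share one speed profile. We show that any given schedule predicts where a near-optimal schedule may spend its energy. Relative to this prediction, the profile has summaries short enough to be stored in a dynamic program. This yields a better schedule, and we iterate.

\paragraph*{Further related work}
The complexity of $1\,|\,r_j,p_j=p,\mathrm{pmtn}\,|\sum w_jC_j$ is a long-standing question; see~\cite{BK,MU,FG}.\footnote{A conference abstract (\url{https://istina.msu.ru/conferences/presentations/1259689/}) announces a polynomial-time algorithm. We know of no published proof, and by Theorem~\ref{thm:hard} such an algorithm would imply $\mathsf P=\NP$.} Mertzios and Unger~\cite{MU} solve it in polynomial time for a fixed number of distinct weights. Megow and Verschae~\cite{MV} give approximation schemes for speed scaling without release times.

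Several of our tools come from earlier work. The random hierarchy with separate decisions per scale is due to Rohwedder and Wiese~\cite{RW}, who build on~\cite{BGK}. Passing a constant number of backlogs between scales is the main idea of~\cite{ARW}. Our reduction to a polynomial time horizon adapts the overlapping classes and the fractional covering argument of Feige, Kulkarni and Li~\cite{FKL}. The summaries use a variant of exponential histograms~\cite{DGIM}, and Lemma~\ref{lem:energy} expresses the structure of minimum-energy schedules found by Yao, Demers and Shenker~\cite{YDS}. Section~\ref{sec:fptas} is in the style of Baptiste's interval dynamic programs~\cite{Bap}, and Lemma~\ref{lem:csp} uses the grid tiling encoding of \textsc{Clique}, which goes back to Marx~\cite{Marx}.

\section{Formal Problem Description and Notation}

Job $j\in[n]=\{1,\dots,n\}$ has a release time $r_j\ge0$, a volume $v_j>0$ and a weight $w_j>0$, with $\min_jr_j=0$. The speeds are $0=s_0<s_1<\dots<s_k$ and their powers are $0=P_0<P_1<\dots<P_k$. All data are rational. A schedule $\sigma$ with completion times $C_j$ has flow $F(\sigma)=\sum_jw_j(C_j-r_j)$. Its energy $E(\sigma)$ is the integral of its power.

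Let $P\colon[0,s_k]\to\mathbb R$ be the lower convex envelope of the points $(s_i,P_i)$. It is strictly increasing. By mixing two given speeds, we may run at any speed $s\le s_k$ with power $P(s)$. The least energy for processing volume $v$ in time $x\ge v/s_k$ is then $xP(v/x)$, which is nonincreasing in $x$.

Given deadlines $d_j$, we call $[r_j,d_j)$ the \emph{window} of $j$. We write $V_d(I)$ for the total volume of the jobs whose windows lie in the interval $I$. We use three known results. The first two are usually stated for constant speed, and carry over by measuring time in units of volume.

\begin{fact}[\cite{Horn}]\label{f:edf}
Under a speed profile $S$, all deadlines can be met if and only if $V_d(I)\le\int_IS$ for every interval $I$. In that case the earliest deadline first rule meets them.
\end{fact}

\begin{fact}[\cite{Schrage}]\label{f:srpt}
Under any speed profile, SRPT, applied to remaining volumes, minimizes the number of unfinished jobs at all times.
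\end{fact}

\begin{fact}[\cite{ARW}]\label{f:arw}
Preemptive weighted flow time on one processor of fixed speed admits a PTAS.
\end{fact}

\section{Hardness Results}\label{sec:hard}

\subsection{An Ordering Problem}

An instance of \textsc{Ordering} consists of $n\ge2$ \emph{items} with integer values $0<a_1<\dots<a_n$, positive integers $g_1,\dots,g_{n-1}$, and rational \emph{rewards} $\psi_t(i)$ for $t,i\in[n]$. The \emph{slopes} $\theta_{t,i}=(\psi_t(i+1)-\psi_t(i))/g_i$ must satisfy
\begin{equation}\label{eq:slopes}
\theta_{t,1}\ge\dots\ge\theta_{t,n-1}\ge\theta_{t,n}:=0 .
\end{equation}
For a permutation $\pi$, let $X_t=\{\pi(1),\dots,\pi(t)\}$ and $a(X)=\sum_{i\in X}a_i$. The goal is to minimize
\[
\cost(\pi)=\sum_{t=1}^n\bigl(a(X_t)-\psi_t(\max X_t)\bigr).
\]

\begin{lemma}\label{lem:sim}
Let the integer $Z$ bound $n$, $a_n$, $\sum_ig_i$ and all $|\psi_t(i)|$. In polynomial time one can construct $n^2$ unit-size jobs and a number $F_0$ such that the optimal flow at speed $1$ is within $1/Z$ of $F_0+n\min_\pi\cost(\pi)$. The weights are integers, the release times are multiples of $1/\Gamma$, and the weights and the integer $\Gamma$ are at most $Z^{O(1)}$.
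\end{lemma}

\begin{proof}
Put $W=10Z^4$, $\Omega=20WZ^3$, $\Gamma=3Z^4\Omega$ and $h_i=g_i+\dots+g_{n-1}$, so $h_n=0$. There are two kinds of jobs.
\begin{itemize}
\item Item $i$ becomes a job with release time $h_i/\Gamma$ and weight $W-a_i$.
\item For $t\in[n]$ and $i\in[n-1]$, the \emph{blocker} $(t,i)$ has release time $tn-i+h_{i+1}/\Gamma$ and weight $b_{t,i}=\Omega+\lceil n\Gamma(\theta_{t,i}-\theta_{t,i+1})\rceil$. Its \emph{nominal} completion time is $tn-i+1$.
\end{itemize}
The \emph{canonical} completion order for $\pi$ lists, for $t=1,\dots,n$, the item $\pi(t)$ followed by the blockers $(t,n-1),\dots,(t,1)$.

The earliest time by which a set of unit jobs can be finished is the maximum, over its release times $r$, of $r$ plus the number of its jobs released at or after $r$. Let $D_t=\max X_t$. For the prefixes of the canonical order that end with $\pi(t)$ and with $(t,i)$, this time equals
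\[
(t-1)n+1+h_{D_t}/\Gamma\qquad\text{and}\qquad tn-i+1+\max(h_{D_t},h_{i+1})/\Gamma,
\]
respectively. Indeed, only the earliest item and the blockers following $\pi(t)$ can attain the maximum, since every other choice of $r$ loses a whole unit. No schedule with this completion order beats these times, and using the order as a priority list meets them.

We compute the flow for these completion times. Summation by parts gives
\[
\sum_i(\theta_{t,i}-\theta_{t,i+1})(h_{D}-h_{i+1})^+=\sum_{i\ge D}\theta_{t,i}g_i=\psi_t(n)-\psi_t(D).
\]
So the blockers contribute $\sum b_{t,i}+n\sum_t(\psi_t(n)-\psi_t(D_t))$, up to an error of $Z^3(\Omega+1)/\Gamma$. The items contribute $\sum_t(W-a_{\pi(t)})((t-1)n+1)$, up to an error of $Z^2W/\Gamma$. The last sum is a constant plus $n\sum_ta(X_t)$. The two errors add up to at most $1/Z$, and the constants define $F_0$. Moreover, this flow is at most $F_1+3Z^3$, where $F_1=\sum b_{t,i}+W\sum_t((t-1)n+1)$.

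It remains to exclude other completion orders. If a blocker completes at least $1/2$ after its nominal time, the flow is at least $\sum b_{t,i}+\Omega/4>F_1+3Z^3$. Otherwise the blockers complete in their nominal order. The $t$-th item to complete then follows blocker $(t-1,1)$, because $(t-1)n+1$ jobs cannot be finished by time $(t-1)n+1/2$. Hence its rank in the completion order, and so its completion time, is at least $(t-1)n+1$. If the order is not canonical, the rank is larger for some $t$. The flow is then at least $F_1+W-Z(Z^3+1)-1>F_1+3Z^3$.
\end{proof}

\subsection{Hardness of the Ordering Problem}

Consider a graph with vertex set $V$ and an integer $q$ with $2\le q\le|V|$. Put $N=|V|^2+1$, $M=2N$ and $\ell=2q$.

\begin{lemma}\label{lem:csp}
In polynomial time one can construct $m=O(q^2)$, a set of \emph{active} indices in $\{\ell+1,\dots,m-\ell-1\}$, and relations $R_c\subseteq[N-1]\times[M]$ such that the graph has a clique of size $q$ if and only if some $x\in[M]^m$ satisfies
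\begin{equation}\label{eq:csp}
x_{c-\ell}=x_c\quad\text{and}\quad(x_c,x_{c+1})\in R_c\qquad\text{for all active }c.
\end{equation}
\end{lemma}

\begin{proof}
Identify $[N-1]$ with $V\times V$, and take variables $\xi_{\alpha,\beta}$ for $\alpha,\beta\in[q]$. A value $(u,v)$ is \emph{legal} for $\xi_{\alpha,\beta}$ if $\alpha=\beta$ and $u=v$, or if $\alpha\ne\beta$ and $uv$ is an edge. A clique of size $q$ exists exactly when there are legal values such that $\xi_{\alpha,\beta}$ always agrees with $\xi_{\alpha,\beta+1}$ in the first coordinate and with $\xi_{\alpha+1,\beta}$ in the second.

Represent $\xi_{\alpha,\beta}$ by the indices $o$, $o+\ell$ and $o+2\ell$, where $o=\alpha+\beta+\ell(2\alpha-\beta+q)$. Make the last two active, which forces the three values to be equal. These triples are disjoint: $o\bmod\ell$ determines $\alpha+\beta$, and for equal $\alpha+\beta$ the numbers $o$ differ by multiples of $3\ell$. The index $o+\ell+1$ belongs to $\xi_{\alpha,\beta+1}$, and $o+2\ell+1$ belongs to $\xi_{\alpha+1,\beta}$. Let $R_{o+\ell}$ and $R_{o+2\ell}$ demand legality of both values and the respective agreement. If the second variable does not exist, use $[N-1]\times[M]$.
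\end{proof}

\paragraph*{Items}
Let $n=(\ell+1)(M-1)+(m+1)M$. The items form consecutive \emph{packages} $0,\dots,m+1$. Package $0$ has $(\ell+1)(M-1)$ items, and every other package has $M$. The $x$-th item of package $c$ is denoted by $(c,x)$ and has value $A_c+x$, where
\[
A_0=0,\qquad A_c=5n^3G^c\quad(c\ge1),\qquad G=4(m+\ell+3).
\]
Set $g_i=1$ in package $0$. For $c\ge1$, set $g_{(c,x)}=4^c(M+x)$ if $x<M$, and $g_{(c,M)}=2M4^cA_{c+1}$.

\paragraph*{Rewards}
For $0\le c\le m$, \emph{phase} $c$ consists of the positions $t=cM+p$ with \emph{place} $p\in[M]$. Such a position is \emph{flexible} if $c$ is active and $p<N$. Its \emph{range} consists of the packages $c$ and $c+1$ if it is flexible, and of package $c+1$ otherwise.

Let $\rho=1/(10M)$. Let $\chi_c(y,x)$ be $0$ if $(y,x)\in R_c$ and $1$ otherwise. Let $\iota_c$ be $1$ if $c$ is active and $0$ otherwise. On the range of $t$ we define $\psi_t$ as follows.
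\begin{itemize}
\item If $t=cM+p$ is flexible, then
\[
\psi_t(c,x)=A_{c-\ell}+x,\qquad\psi_t(c+1,x)=A_{c+1}+x+\rho\bigl(\chi_c(p+1,x)-\chi_c(p,x)\bigr).
\]
\item If $t$ is the last position of phase $c-1$, where $1\le c\le m-\ell$, then $\psi_t(c,x)=U_c(x)$ with
\[
U_c(x)=(\ell+1)Mx+\frac{x(x-1)}2-\iota_{c-1}(N-1)x-\iota_c\frac{(x-1)^2}2-\iota_{c+\ell}\frac{x-1}2 .
\]
\item Otherwise $\psi_t=0$ on the range.
\end{itemize}
We extend $\psi_t$ to the right of the range with slope $0$, and to the left with slope $\Theta=5n^2A_{m+1}$. After phase $m$, all rewards are zero.

\begin{lemma}
The rewards satisfy~\eqref{eq:slopes}.
\end{lemma}

\begin{proof}
All slopes within a range are below $\Theta$. Between consecutive steps inside a package, $g$ grows by a factor of at least $1+1/(2M)$. The increments of $U_c$ are at least $\ell M$ and grow by at most $1$ per step. The increments of a flexible reward inside a package lie in $[1-2\rho,1+2\rho]$. In both cases they are positive and grow by a factor of at most $1+1/(2M)$.

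It remains to check the step from $(c,M)$ to $(c+1,1)$ at a flexible position. Its increment lies in $[A_{c+1}/2,A_{c+1}]$, so its slope lies between $1/(4^{c+1}M)$ and $1/(2\cdot4^cM)$. The preceding slope is $1/(4^c(2M-1))$. The following one is at most $(1+2\rho)/(4^{c+1}(M+1))\le1/(4^{c+1}M)$.
\end{proof}

Call a permutation \emph{regular} if it has the following form. Phase $c$ contains one item $(c+1,x_{c+1})$, at a place $y_c$, and $M-1$ items of package $\max(c-\ell,0)$. Here $y_c\le N$ if $c$ is active, and $y_c=1$ otherwise. After phase $m$, the remaining items follow in order of their packages.

\begin{lemma}\label{lem:regular}
Every optimal permutation is regular.
\end{lemma}

\begin{proof}
If some $\max X_t$ lies to the left of the range of $t$, the cost is at least $\Theta-2nA_{m+1}$. A regular permutation costs at most $2n^2A_{m+1}$, which is less. So we consider only permutations in which this never happens.

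Let $A(X)$ be the sum of $A_c$ over the items $(c,x)\in X$. The \emph{coarse cost} $\gamma_t$ of position $t$ is $A(X_t)$ minus the coarse reward. The coarse reward is $0$ unless $t$ is flexible. For flexible $t$ in phase $c$, it is $A_{c-\ell}$ if $\max X_t$ is in package $c$, and $A_{c+1}$ otherwise. The sum $\sum_t\gamma_t$ is a multiple of $5n^3$ and differs from the cost by at most $2n^3$. Hence an optimal permutation minimizes it.

Let $B(t,c)$ be the minimum of $A(X)$ over the $t$-element sets that meet each of the packages $1,\dots,c$. A minimizer takes one item from each of these packages and fills up from the lowest packages. This determines how many items it has from every package. In a regular permutation, $A(X_t)$ equals $B(t,c)$ before place $y_c$ of phase $c$, and $B(t,c+1)$ from that place on. In this proof, positions after phase $m$ count as inflexible positions of phase $m$. For flexible $t$ we have $B(t,c+1)-B(t,c)=A_{c+1}-A_{c-\ell}$. Thus all regular permutations have the same coarse costs $\gamma_t^*$.

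Now take any permutation. Call package $c\ge1$ \emph{skipped} if $X_t$ misses it at the first inflexible position $t$ of phase $c-1$. Let $e$ be the largest skipped package, or $0$ if there is none. We claim that, for $t$ in phase $c$,
\begin{equation}\label{eq:coarse}
\gamma_t\ge\gamma_t^*-2A_e+
\begin{cases}A_{c+2}-A_{c+1}&\text{if $X_t$ has an item beyond package $c+1$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
In the second case, let $c'\in\{c,c+1\}$ be the package of $\max X_t$. Among the packages $1,\dots,c'$, the set $X_t$ misses only skipped ones. Adding one item from each of them and deleting surplus items shows $A(X_t)+2A_e\ge B(t,c')$, as required. In the first case, replace the items beyond package $c+1$ by unused items of packages at most $c+1$, in such a way that package $c+1$ is met. This saves at least $A_{c+2}-A_{c+1}$ and keeps the coarse reward. The previous bound then applies to the new set.

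Suppose $e\ge1$. Then the first case of~\eqref{eq:coarse} holds at all inflexible positions of phase $e-1$, and there are at least $N$ of them. Since $n\le2N(m+\ell+2)$, we get
\[
\sum_t(\gamma_t-\gamma_t^*)\ge N(G-1)A_e-2nA_e>0 .
\]
So an optimal permutation has $e=0$ and $\gamma_t=\gamma_t^*$ for all $t$. Then every $X_t$ falls under the second case and is a minimizer for $B(t,c')$, which means that the permutation is regular.
\end{proof}

\begin{lemma}\label{lem:gap}
One can compute in polynomial time a number $K_0$ such that the optimal cost is $K_0$ if~\eqref{eq:csp} has a solution, and at least $K_0+\rho$ otherwise.
\end{lemma}

\begin{proof}
In an optimal regular permutation, the items other than the $(c,x_c)$ appear in increasing order, since they influence no reward. Similarly, $x_c=1$ for $c>m-\ell$. The permutation is then determined by $x$ and $y$. We show that its cost is
\begin{equation}\label{eq:penalty}
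K_0+\sum_{c\text{ active}}\Bigl(\tfrac12|y_c-x_{c-\ell}|+\tfrac12(y_c-x_c)^2+\rho\,\chi_c(y_c,x_{c+1})\Bigr)
\end{equation}
for a constant $K_0$, which can be found by evaluating one such permutation. This proves the lemma, because a solution of~\eqref{eq:csp} has $x_c<N$ for active $c$, so that $y_c=x_c$ is allowed.

Raising $y_c$ from $p$ to $p+1$ changes only $X_{cM+p}$. This set loses $(c+1,x_{c+1})$ and gains the $p$-th remaining item of package $c-\ell$. That item has value $A_{c-\ell}+p+\mathbf 1[p\ge x_{c-\ell}]$. The maximum of the set becomes $(c,x_c)$. So the cost changes by
\[
\bigl(\mathbf 1[p\ge x_{c-\ell}]-\tfrac12\bigr)+\bigl(p+\tfrac12-x_c\bigr)+\rho\bigl(\chi_c(p+1,x_{c+1})-\chi_c(p,x_{c+1})\bigr).
\]
Summing over $p<y_c$ gives the $c$-th summand of~\eqref{eq:penalty}, minus
\begin{equation}\label{eq:rest}
\tfrac12(x_{c-\ell}-1)+\tfrac12(x_c-1)^2+\rho\,\chi_c(1,x_{c+1}).
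\end{equation}

Now let all $y_c$ be $1$. The cost is then a sum of functions of the single variables $x=x_c$ with $c\le m-\ell$. Up to constants, the terms that involve $x$ are the following.
\begin{itemize}
\item Item $(c,x)$ contributes $(\ell+1)Mx$ during the phases $c-1,\dots,c+\ell-1$.
\item At place $p$ of phase $c+\ell$, the items taken from package $c$ are $1,\dots,p-1$ and $\max(x,p)$. This contributes $\sum_p(x-p)^+=x(x-1)/2$.
\item If $c-1$ is active, its flexible rewards contribute $-(N-1)x+\rho\chi_{c-1}(1,x)$, since $\chi_{c-1}(N,\cdot)=1$.
\item The last reward of phase $c-1$ contributes $-U_c(x)$.
\end{itemize}
By the definition of $U_c$, subtracting the expressions~\eqref{eq:rest} cancels all of these terms.
\end{proof}

\subsection{Hardness of FE-IDWU}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:sim} with $Z\ge1/\rho$. We can take $Z=2^{O(q^2\log q)}|V|^{O(1)}$, so the reduction runs in polynomial time. By Lemmas~\ref{lem:csp} and~\ref{lem:gap}, the optimal flow is at most a computable threshold if the graph has a clique of size $q$. Otherwise it exceeds the threshold by at least $n\rho-2/Z\ge1/Z$. This proves $\NP$-hardness at speed $1$.

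All weights, release times and optimal values, for weighted flow time as well as weighted completion time, are at most $Z^{O(1)}$, even after scaling time by $\Gamma$. An FPTAS or a pseudo-polynomial algorithm would therefore decide \textsc{Clique} in time $f(q)|V|^{O(1)}$. Since \textsc{Clique} is $\mathsf{W[1]}$-hard~\cite{DF}, this gives $\mathsf{FPT}=\mathsf{W[1]}$.

For a general processor, divide all release times by $s_k$. Flow is minimized at speed $s_k$, which takes energy $E_0=n^2P_k/s_k$. For B-IDWU, use the budget $E_0$. For FE-IDWU, scale the weights so that the gap in flow exceeds $2E_0$.
\end{proof}

\section{An FPTAS for Unit Weights}\label{sec:fptas}

Let $0<\eps\le1$. We compute a polynomial-size set of schedules such that, for every schedule $\sigma$, some member has flow at most $(1+\eps)F(\sigma)$ and energy at most $E(\sigma)$. This implies both parts of Theorem~\ref{thm:fptas}.

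We may assume that $\sigma$ never idles while a job waits and, by Fact~\ref{f:srpt}, that it follows SRPT without switching jobs on ties. Then $\max_jv_j/s_k\le F(\sigma)\le n\sum_jv_j/s_1$. By trying polynomially many powers of two, we may assume that we know $\Phi$ with $\Phi/2\le F(\sigma)\le\Phi$. Shorten every gap between consecutive release times to at most $2\Phi$. This does not affect schedules of flow at most $2\Phi$, and we output only such schedules.

Let $u_1<\dots<u_q$ be the distinct volumes and $u_0=0$. \emph{Layer} $i$ of a job is the work that lowers its remaining volume from $u_i$ to $u_{i-1}$. An SRPT schedule is \emph{layered} in the following sense. While it processes a layer $i$, no released unfinished job has remaining volume at most $u_{i-1}$. Also, once it starts layer $i$ of a job, it finishes that layer before starting layer $i$ of another job.

Put $\tau=\eps\Phi/(6n^4)$. Stretch each gap $g$ between consecutive distinct release times to $\tau(\lceil g/\tau\rceil+n^2+1)$.

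\begin{lemma}\label{lem:stretch}
The stretched instance has a layered schedule that changes layers only at multiples of $\tau$, uses energy at most $E(\sigma)$, and completes each job at most $\eps F(\sigma)/n$ later than $\sigma$.
\end{lemma}

\begin{proof}
Between consecutive release times, and after the last one, $\sigma$ consists of at most $n^2+1$ pieces, each idle or devoted to one layer. Round their lengths up to multiples of $\tau$, and lengthen the last piece in each gap so that the stretched gap is filled. Each piece does the same work as before, so the energy does not increase. The order of all events is unchanged, so the schedule stays layered. No event is delayed by more than $n(n^2+2)\tau\le\eps\Phi/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Measure time in units of $\tau$. The horizon is then $T=O(n^5/\eps)$. For integers $a\le b$ and $f\in\{0,1\}$, the \emph{task} $(i,a,b,f)$ is to complete within $[a,b)$ all jobs of volume at most $u_i$ released in $[a,b)$. If $f=1$, it also includes a \emph{guest}: a job that is available at $a$ with remaining volume $u_i$. For $i=0$ there is no work, and a guest completes at $a$.

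For $i\ge1$, call the guest and the task's jobs of volume $u_i$ \emph{large}. They are interchangeable once available. We build schedules from left to right. A state records the time $t$, the number $z$ of large jobs whose layer $i$ is finished, and the time $y$ spent so far on the next such layer. There are three moves.
\begin{enumerate}
\item Spend $[t,t+1)$ on layer $i$, increasing $y$ by one. This is allowed if more than $z$ large jobs have become available by $t$, and no job of volume at most $u_{i-1}$ is released at $t$.
\item Carry out a task $(i-1,t,t',0)$ with $t'>t$.
\item If $y\tau s_k\ge u_i-u_{i-1}$, finish the layer and pay energy $y\tau P\bigl((u_i-u_{i-1})/(y\tau)\bigr)$. Increase $z$, reset $y$, and carry out a task $(i-1,t,t',1)$ with $t'\ge t$ and this job as its guest.
\end{enumerate}
We start at $(t,z,y)=(a,0,0)$ and must end at time $b$ with all large jobs finished. Every such sequence gives a feasible schedule for the task, since each smaller job is released during a subtask.

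Conversely, suppose the schedule of Lemma~\ref{lem:stretch} performs exactly the work of a task during $[a,b)$. Whenever it works on layer $i$, nothing of smaller layers is waiting. Hence the stretches before, between and after these slots are tasks of level $i-1$. Such a stretch has a guest exactly when the preceding slot finished a layer $i$. By induction, the moves generate this schedule, with each layer run at its average speed.

For every task, state and sum of completion times, which is an integer at most $nT$, we store the least energy. The table has polynomial size and is filled in order of increasing $i$. The entries of the task $(q,0,T,0)$ give the required set of schedules.
\end{proof}

\section{A PTAS for Arbitrary Weights}\label{sec:ptas}

Fix a sufficiently small $\eps>0$ with $1/\eps\in\mathbb N$. Constants in $O(\cdot)$ are absolute, and those in $O_\eps(\cdot)$ may depend on $\eps$.

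Until Section~\ref{sec:horizon}, release times are integers. \emph{Slot} $t$ is $[t,t+1)$. For a function $f$ on slots, $f(I)$ and $f[u,t)$ denote sums over an interval, and $\|f\|$ is the total sum. A \emph{plan} $(d,S)$ consists of integer deadlines $d_j>r_j$ and a speed $S(t)\in[0,s_k]$ for each slot such that
\begin{equation}\label{eq:hall}
V_d(I)\le S(I)\qquad\text{for every interval $I$ of slots.}
\end{equation}
Its cost is $\sum_jw_j(d_j-r_j)+E(S)$, where $E(S)=\sum_tP(S(t))$. It has \emph{horizon} $T$ if all windows and all slots of positive speed lie in $[0,T)$. For given deadlines, a cheapest profile can be found by linear programming. The core of the algorithm is the following improvement step.

\begin{proposition}\label{prop:improve}
Suppose we are given $\zeta\in(0,1)$ and a plan $(d^0,S^0)$ of horizon $T$ and cost $A$. Let $A^*$ be the least cost of a plan of horizon $T$. In time polynomial in the input length, $T$ and $1/\zeta$, one can compute a plan for the volumes $(1-\zeta)v_j$ of cost at most $A^*+O(\eps)A+2\sum_jw_j$.
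\end{proposition}

By enlarging $T$, we assume that it is a power of two and exceeds a suitable function of $\eps$.

\subsection{Speed Levels and a Speed Limit}

Define \emph{levels} $0=z_0<\dots<z_{k'}$ as follows. The top level is the largest speed of power at most $A$. Below it, $P(z_i)=(1+\eps)^{i-1}\eps A/T$ for $i\ge1$. Thus $k'=O_\eps(\log T)$, and no plan of cost at most $A$ exceeds speed $z_{k'}$. For $i<k'$, let $\lambda_i>0$ be the slope of the chord of $P$ over $[z_i,z_{i+1}]$. Put $c_i=\lambda_i-\lambda_{i-1}\ge0$, with $\lambda_{-1}=0$. Then
\begin{equation}\label{eq:chords}
P(s)\le\sum_{i<k'}c_i(s-z_i)^+\qquad\text{for $s\le z_{k'}$, with equality at the levels.}
\end{equation}

Call an interval \emph{tight} if~\eqref{eq:hall} holds with equality. For overlapping or adjacent intervals we have $V_d(I)+V_d(I')\le V_d(I\cup I')+V_d(I\cap I')$. So if both are tight, then so are their union and intersection. If a slot $t$ lies in a tight interval, let $I_t$ be the smallest one. Moving a little speed from $t$ to a slower slot of $I_t$ preserves~\eqref{eq:hall}, does not increase the energy, and decreases $\sum S^2$.

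\begin{lemma}\label{lem:energy}
Let $M_0,\dots,M_{k'}$ be nonnegative functions on slots with $M_{k'}=0$. Suppose $V_d(I)\le z_i|I|+M_i(I)$ for all $i$ and $I$. Then there is a plan $(d,S)$ with $E(S)\le\sum_{i<k'}c_i\|M_i\|$.
\end{lemma}

\begin{proof}
Let $S\ge0$ minimize $\sum S^2$ subject to~\eqref{eq:hall}, with no upper bound on the speed. If $S(t)>0$, then $I_t$ exists and $S\ge S(t)$ on it. Hence every maximal interval $I$ on which $S>z_i$ is tight, and $S(I)-z_i|I|\le M_i(I)$. Summing gives $\|(S-z_i)^+\|\le\|M_i\|$. The case $i=k'$ shows $S\le z_{k'}$, and~\eqref{eq:chords} bounds the energy.
\end{proof}

The next lemma uses the given plan to predict where energy is needed.

\begin{lemma}\label{lem:limit}
One can compute a function $\nu\ge0$, zero outside $[0,T)$, with $\|\nu\|=O_\eps(A\log^2T)$ and the following property. Call a profile \emph{admissible} if every $S(t)$ is a level and $P(S(t))\le\nu(t)$. Then some plan of horizon $T$ and cost at most $A^*+O(\eps)A$ has an admissible profile.
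\end{lemma}

\begin{proof}
For $t\in[0,T)$, let
\[
\mu(t)=\sum_{j:\,r_j\le t<d^0_j}w_j+P(S^0(t))+A/T,
\]
so that $\|\mu\|=2A$. Build a tree of intervals with root $[0,T)$. Split each node $D$ of more than one slot into a median slot and the parts before and after it, where each of these two parts has mass at most $\mu(D)/2$. The depth is $O(\log T)$. Let $D^\uparrow$ be the parent of $D$. Let $\dist_D(t)$ be the number of slots from $t$ to the nearer end of $D$, including $t$. Define
\[
\nu(t)=\frac5\eps\sum_{D\ni t,\ D\ne\text{root}}\frac{\mu(D^\uparrow)}{\dist_D(t)} .
\]
Each depth contributes $O_\eps(A\log T)$ to $\|\nu\|$. The leaves give $\nu\ge5\mu/\eps$.

Let $(d^*,S^*)$ be a plan of horizon $T$ and cost $A^*\le A$. Call $D$ \emph{heavy} if $S^*$ spends more than $\mu(D)/\eps$ energy in $D$. The root is not heavy. In every maximal heavy node $D$, raise the speed to $\max(S^*,S^0)$. Also, give each job whose window lies in $D$ the deadline
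\[
d_j=\max\bigl(d_j^*,\min(d^0_j,\text{end of }D)\bigr).
\]
All other deadlines stay. The extra cost is at most $\mu(D)$ for each such node, so at most $\eps A^*$ in total. The energy in $D$ is now at most $2\mu(D^\uparrow)/\eps$, as $D^\uparrow$ is not heavy.

Next minimize $\sum S^2$ by changing the speeds in these nodes. We keep~\eqref{eq:hall}, keep $S^0\le S\le z_{k'}$ there, and do not let the energy of any of them increase. Suppose $t\in D$ and $S(t)>S^0(t)$. Then $I_t$ exists, and $S\ge S(t)$ on $I_t\cap D$. We claim that $I_t$ contains the first or the last slot of $D$. Otherwise every job with window in $I_t$ has $d^0_j\le d_j$. This gives $V_d(I_t)\le V_{d^0}(I_t)\le S^0(I_t)<S(I_t)$, contradicting tightness. Therefore $\dist_D(t)P(S(t))\le2\mu(D^\uparrow)/\eps$.

Every other slot has $S(t)=S^0(t)$ or lies in no heavy node, so $P(S(t))\le\mu(t)/\eps$. Thus $P(S)\le\frac25\nu$ everywhere. Rounding up to levels raises each power to at most $(1+\eps)P(S(t))+\eps A/T\le\nu(t)$ and costs $O(\eps)A$.
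\end{proof}

\subsection{Summaries of a Speed Profile}

Let $K=2^{1/\eps}$. Choose $a\in[1/\eps]$ and $o\in\{0,\dots,2T-1\}$ independently and uniformly at random. The algorithm will try all choices. Consider the lengths $1,2^a,2^aK,2^aK^2,\dots$, up to the first length $R\ge4T$. The root \emph{cell} is $[-o,R-o)$. Every cell other than a slot is divided into at most $K$ children of the next smaller length. We write $C=[b_C,e_C)$. The tree has height $L=O(\log T)$. The boundaries of the cells of each length up to $2T$ are uniformly shifted. Longer cells have no boundary in $(0,2T]$.

\begin{lemma}\label{lem:summary}
One can assign to each admissible profile $S$ a \emph{summary} in each cell so that the following holds.
\begin{enumerate}
\item The summary of a slot is its speed. The summary of any other cell has $O_\eps((\log\log T)^3)$ bits and is computed in polynomial time from the summaries of its children.
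\item The summary of $C$ determines, in polynomial time, a nonincreasing function $g_C\ge0$ on $C$. There are functions $M_0,\dots,M_{k'}\ge0$ with $M_{k'}=0$ such that, for all $C$, $u\in C$ and $i$,
\[
S[u,e_C)\le g_C(u)\le z_i(e_C-u)+M_i[u,e_C).
\]
\item We have $\sum_ic_i\|M_i\|\le E(S)/(1-\eps)+X$, where $X$ does not depend on $S$ and $\mathbb E[X]\le\eps A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=(\log_2T)^{-6}$ and $f_i=(S-z_i)^+$. Then $f_{k'}=0$, and $\lambda_if_i\le P(S)\le\nu$ for $i<k'$. If $\nu(C)=0$, then $S=0$ on $C$; nothing is stored and $g_C=0$. So assume $\nu(C)>0$.

\emph{Blocks.} Let $\pi_C$ be the largest power of two, with integer exponent, that is at most $\delta\nu(C)$. Mark a slot $t\in C$ if $(\nu[-o,t),\nu[-o,t+1)]$ contains a multiple of $\pi_C$. The \emph{blocks} of $C$ are the marked slots and the maximal unmarked runs. There are $O(1/\delta)$ blocks, and each run has $\nu$-mass at most $\delta\nu(C)$. A slot marked in $C$ is also marked in its child. So each block of a child lies in a block of $C$.

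\emph{Histograms.} A \emph{histogram} of $f_i$ on $C$ partitions $C$ into intervals called \emph{buckets}. Each bucket $Q$ has a value in $[0,f_i(Q)]$. If $Q$ has more than one slot, its value must also be at most $\eps$ times the $f_i$-mass of $C$ to the right of $Q$. The \emph{loss} is $f_i(C)$ minus the sum of the values. We store only the nonzero values, in order, each with the block in which its bucket starts.

A slot has exact histograms. For any other cell, let $i_0$ be the largest index with $P(z_{i_0})|C|\le\delta\nu(C)$. We distinguish three kinds of levels.
\begin{itemize}
\item If $i=k'$ or $\delta^2P(z_i)|C|\ge\nu(C)$, all values are zero.
\item For the other $i\ge i_0$, concatenate the histograms of the children and round the values down to multiples of $\delta^2\nu(C)/\lambda_i$. While two consecutive nonzero values add up to at most $\eps$ times the sum of the values to their right, merge their buckets and the zero buckets between them.
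\item For $i<i_0$, reuse the histogram of level $i_0$. It is a histogram of $f_i$ because $f_i\ge f_{i_0}$.
\end{itemize}
After merging, the suffix sums grow by a factor $1+\eps$ with every two nonzero values. So there are at most $p=O_\eps(\log(1/\delta))$ such values. Only the $O_\eps(\log(1/\delta))$ levels of the second kind are stored, with $O(\log(1/\delta))$ bits per value. This proves~(1).

\emph{Loss.} We claim that, for a cell of height $h$ and $i<k'$,
\begin{equation}\label{eq:loss}
\lambda_i\cdot\text{loss}\le3h\delta\nu(C)+\delta^2P(z_i)|C| .
\end{equation}
For the first kind this follows from $\lambda_if_i\le\nu$. For the second kind, rounding adds at most $Kp\delta^2\nu(C)\le\delta\nu(C)$ to the sum of the children's bounds, since $T$ is large. So~\eqref{eq:loss} holds even with $3h-2$ in place of $3h$. For the third kind, the loss exceeds that of level $i_0$ by at most $(z_{i_0}-z_i)|C|$, and $\lambda_i(z_{i_0}-z_i)|C|\le P(z_{i_0})|C|\le\delta\nu(C)$. The loss of level $i_0$ is zero if $i_0=k'$. Otherwise, multiplied by $\lambda_i\le\lambda_{i_0}$, it is at most $(3h-2)\delta\nu(C)+\delta^3\nu(C)$. This proves~\eqref{eq:loss}.

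\emph{The estimate.} Let $H_i(u)$ be the sum of the values whose stored block lies in $[u,e_C)$. Then $H_i(u)\le f_i[u,e_C)$. Let the \emph{tail} of $C$ be its last $\lfloor\delta|C|\rfloor$ slots. Put $\omega_C=(6L+4)\delta\nu(C)+\nu(\text{tail of }C)$ and
\[
g_C(u)=\min\Bigl\{z_{k'}(e_C-u),\ \min_{i<k'}\Bigl(z_i(e_C-u)+\frac{H_i(u)}{1-\eps}+\frac{\omega_C}{\lambda_i}\Bigr)\Bigr\}.
\]
We check that the term of each $i<k'$ is at least $S[u,e_C)$. Note that $S\le z_i+f_i$.

First let $\delta P(z_i)|C|<\nu(C)$, and let $u'\ge u$ be the first block boundary. Then $\lambda_if_i[u,u')\le\delta\nu(C)$. All buckets starting at or after $u'$ are counted in $H_i(u)$. At most one bucket straddles $u'$, and its value is at most $\eps f_i[u,e_C)$. With~\eqref{eq:loss} we obtain
\[
(1-\eps)f_i[u,e_C)\le H_i(u)+(3L+2)\delta\nu(C)/\lambda_i,
\]
which suffices.

Now let $\delta P(z_i)|C|\ge\nu(C)$. If $u$ is in the tail, then $f_i[u,e_C)\le\omega_C/\lambda_i$. Otherwise the average power on $[u,e_C)$ is at most $\nu(C)/(\delta|C|)\le P(z_i)$. By convexity, the average speed is then at most $z_i$.

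Finally, for $i<k'$, let $M_i$ be $f_i/(1-\eps)$ plus, for every cell $C$, a mass $\omega_C/\lambda_i$ on the last slot of $C$. This gives the upper bound in~(2). By~\eqref{eq:chords} and $c_i\le\lambda_i$, the inequality in~(3) holds with $X=k'\sum_C\omega_C$. For each cell length, a slot of $[0,T)$ lies in a tail with probability at most $\delta$. Hence $\mathbb E[X]=O_\eps(\delta\|\nu\|\log^3T)=O_\eps(A/\log T)\le\eps A$.
\end{proof}

\subsection{The Dynamic Program}

Fix an admissible profile and a slot $t$ of the root. The slots of the root before $t$ are partitioned into maximal cells. On such a cell $D$, define $\capa_t(u)=g_D(u)-g_D(u+1)\ge0$, where $g_D(e_D)=0$. Before the root, $\capa_t$ is zero. By Lemma~\ref{lem:summary}, for all $u<t$ and $i$,
\begin{equation}\label{eq:cap}
S[u,t)\le\capa_t[u,t)\le z_i(t-u)+M_i[u,t).
\end{equation}

Let $t$ lie in the child $C'$ of $C$. We call $C$ \emph{responsible} for job $j$ at $t$ if
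\[
b_C-|C|\le r_j<b_{C'}-|C'| .
\]
Along the path from the root to $t$, these ranges are consecutive. So exactly one cell is responsible at $t$ for each job with $r_j\le t-2$. The slots at which $C$ is responsible for $j$ form a suffix of $C$.

The \emph{grid} of $C$ consists of its grandchildren, or of its children if these are slots. For each job $j$ for which it is ever responsible, $C$ makes a \emph{declaration} $d_{j,C}$. This is either $r_j$ or the end of a grid cell in $(r_j,2T]$, and it has price $w_j(d_{j,C}-r_j)$. Different cells declare independently. A job with $r_j\le t-2$ is \emph{due} at $t$ if $d_{j,C}\le t$ for the responsible cell $C$. Let $\load_t[u,t)$ be the volume of the jobs that are due at $t$ and released in $[u,t)$.

\begin{lemma}\label{lem:sound}
Suppose $(1-\zeta)\load_t[u,t)\le\capa_t[u,t)$ for all slots $t$ of the root and all $u<t$. Then there is a plan for the volumes $(1-\zeta)v_j$ with deadlines $d_j=\max(r_j+2,\max_Cd_{j,C})$. Its cost is at most the total price plus $E(S)/(1-\eps)+X+2\sum_jw_j$.
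\end{lemma}

\begin{proof}
All deadlines are at most $2T$, and the root contains the slots $0,\dots,2T$. A job with window in $[u,t)$ is due at $t$. Now apply~\eqref{eq:cap}, Lemma~\ref{lem:energy} and Lemma~\ref{lem:summary}(3).
\end{proof}

\begin{lemma}\label{lem:complete}
Let $(d,S)$ be a plan of horizon $T$ with an admissible profile. Then there are declarations with $\load_t[u,t)\le\capa_t[u,t)$ for all $u<t$, and with expected total price at most $(1+O(\eps))\sum_jw_j(d_j-r_j)$.
\end{lemma}

\begin{proof}
Take the last $t<d_j$ at which $C$ is responsible for $j$, and let $d_{j,C}$ be the end of the grid cell containing it. If there is no such $t$, let $d_{j,C}=r_j$. A job that is due at a slot $t$ then has $d_j\le t$. So the inequalities follow from~\eqref{eq:hall} and~\eqref{eq:cap}.

Put $F=d_j-r_j$. Suppose $C$ is responsible at $d_j-1$, which lies in the child $C'$. Then $F>|C'|$, and the grid cells have length $1$ or $|C'|/K$. So $d_{j,C}\le d_j+\eps F\le2T$.

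Every other cell with a positive price declares $e_C$, where $0<e_C-r_j\le\min(2|C|,F)$. Such a cell has length $\Lambda\le2T$. For a given cell length $\Lambda$, each point is a cell boundary with probability $1/\Lambda$. So these cells pay at most $w_j\min(3\Lambda,F^2/\Lambda)$ in expectation. The sum of this bound over all powers of two is $O(w_jF)$, and each power $2\le\Lambda\le2T$ is a cell length with probability $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:improve}]
For fixed $t$, the inequalities $\load_t[u,t)\le\capa_t[u,t)$ can be tested by one scan. Start with \emph{backlog} zero. At each slot $u<t$, add the volumes of the due jobs released at $u$, one at a time. Then subtract $\capa_t(u)$ and take the positive part. The inequalities hold exactly when the final backlog is zero.

Let $\zeta'=\zeta/(n+2R)$ and $v_{\min}=\min_jv_j$. After each step, round the backlog down to $0$ or to a number $\zeta'v_{\min}(1+\zeta')^h$ with integer $h\ge0$. Only polynomially many values occur. Whatever passes the exact test passes this rounded test. Conversely, suppose the rounded test is passed. By monotonicity, it is also passed when started from zero at any $u$. In that run each rounding loses at most $\zeta'\load_t[u,t)$. So the hypothesis of Lemma~\ref{lem:sound} holds.

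We minimize the total price plus $E(S)/(1-\eps)$ over all admissible profiles and declarations that pass all rounded tests. Consider the scan for a slot $t\in C$. Its backlog at time $b_C-|C|$ involves only declarations of proper ancestors of $C$, and depends on $t$ only through the child of $C$ containing $t$. Accordingly, a \emph{state} of $C$ consists of
\begin{itemize}
\item the summary of $C$;
\item the summary of the largest cell ending at $b_C$, if there is one; and
\item one backlog at time $b_C-|C|$ for each child of $C$, or a single backlog if $C$ is a slot.
\end{itemize}
There are polynomially many states. For each, we compute the least cost of speeds in $C$ and declarations of $C$ and its descendants that produce the summary and pass the tests of all $t\in C$.

For a slot $t$, the state gives the speed and allows us to perform the last step of the scan. For any other cell, enumerate the states of its at most $K$ children. Their own summaries must combine to that of $C$. The second summary of each child must be the summary of its preceding sibling or, for the first child, the second summary of $C$.

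It remains to choose the declarations of $C$. For $t$ in a child $C'$, consider the scan from $b_C-|C|$ to $b_{C'}-|C'|$. Its capacities are determined by the summaries at hand. Its due jobs are determined by the declarations of $C$ and the grid cell containing $t$. We run these at most $K^2$ scans together, choosing each $d_{j,C}$ when job $j$ is reached. Each scan must end with the backlog recorded in the state of $C'$. Finding the cheapest such declarations is a shortest path problem on polynomially many backlog vectors. Adding the values of the children's states completes the recurrence.

At the root, all backlogs are zero and we minimize over the summary. By Lemmas~\ref{lem:limit}, \ref{lem:summary}, \ref{lem:sound} and~\ref{lem:complete}, the resulting deadlines, with their cheapest profile, have expected cost at most $A^*+O(\eps)A+2\sum_jw_j$. We return the best plan over all choices of $a$ and $o$.
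\end{proof}

\subsection{Bounding the Time Horizon}\label{sec:horizon}

The small loss in volume is repaired by the following lemma, which is proved in Appendix~\ref{app:robust}.

\begin{lemma}\label{lem:robust}
Let $\eta=\frac13(8n/\eps)^{-1/\eps-2}$. On a processor of fixed speed, multiplying all processing times by $1+\eta$ increases the optimal weighted flow by a factor of at most $1+O(\eps)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
By trying polynomially many powers of two, assume that we know $\Phi$ with $\OPT\le\Phi\le2\,\OPT$. Let $Q=3n^2/(\eps\eta)$, and let the \emph{class} of $j$ be $\lfloor\log_Qw_j\rfloor$. Form \emph{groups} of $1/\eps+1$ consecutive classes, with consecutive groups sharing one class. For one of the $1/\eps$ offsets, the shared classes account for at most $\eps\,\OPT$ of the flow and energy in an optimal schedule. We try all offsets, so we may assume $\sum_G\OPT_G\le(1+\eps)\OPT$, where $\OPT_G$ is the optimum of group $G$ alone.

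\emph{Solving a group.} Use slots of length $\tau=\eps\Phi/(n\max_{j\in G}w_j)$, and round the release times up. Delay an optimal schedule by $\tau$, round its completion times up, and average its speed over each slot. This gives a plan of cost at most $\OPT_G+2|G|\eps\Phi/n$, whose windows have length at most $\Phi/w_j+2\tau$. Windows of that length, rounded up, therefore give a computable initial plan of cost at most $5n\Phi$.

In any plan of at most this cost, all windows have length at most $5n\Phi/\min_{j\in G}w_j$. Shorten longer gaps between release times to this length, rounded up. Since the weights in $G$ differ by a factor of at most $Q^{1/\eps+1}$, all such plans now have a common horizon $T=n^{O_\eps(1)}$.

Apply Proposition~\ref{prop:improve} for $H=\lceil\log_2(5n^2/\eps)\rceil$ rounds with $\zeta=\eta/(2H)$, keeping the old plan whenever it is cheaper. Shrinking the volumes does not increase $A^*$, and the term $O(\eps)A$ is at most $A/2$. In the present time unit, every weight is at most $\eps\Phi/n$. We end with a plan for the volumes $v_j/(1+\eta)$ of cost at most $(1+O(\eps))\OPT_G+O(\eps)|G|\Phi/n$.

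\emph{Combining the groups.} Turn each plan into a schedule by Fact~\ref{f:edf}. Let $x_j$ be the smaller of the at most two processing times of $j$. Let $d_j$ be the later of its deadlines, raised to at least $r_j+\eps\Phi/(nw_j)$. Then $\sum_jw_j(d_j-r_j)$ plus the energy for the times $x_j$ is at most $(1+O(\eps))\OPT$. In particular,
\[
\frac{\eps\Phi}{nw_j}\le d_j-r_j\le\frac{3\Phi}{w_j}.
\]
Consider the jobs whose windows lie in an interval $I$. Those with window length at most $\eta|I|/n$ have total processing time at most $\eta|I|$. The others satisfy $\eps\Phi/(n|I|)\le w_j<3n\Phi/(\eta|I|)$. So they lie in two consecutive classes, and hence in a common group. The schedule of that group processes them within $I$, so their total processing time is at most $|I|$.

By Fact~\ref{f:edf}, the processing times $x_j/(1+\eta)$ meet all deadlines. Applying Lemma~\ref{lem:robust} twice, the processing times $(1+\eta)x_j$ admit flow at most $(1+O(\eps))\sum_jw_j(d_j-r_j)$. Fact~\ref{f:arw} finds such a schedule, up to another factor $1+\eps$. These times suffice to process the full volumes at unchanged average speeds, and the energy grows by a factor $1+\eta$. The total cost is $(1+O(\eps))\OPT$.
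\end{proof}

\section{Discussion and Future Work}

For flow plus energy with discrete speeds, unit weights allow an FPTAS. Arbitrary weights allow a PTAS but, under a standard assumption, no FPTAS, even for unit sizes. Three questions remain.

First, our PTAS does not cover weighted jobs under a hard energy budget, since it spends a little extra energy in several places. Its running time is also of theoretical interest only. Second, the reduction of Section~\ref{sec:hard} uses numbers exponential in the clique size, so it does not show strong $\NP$-hardness. Third, that reduction needs a maximum speed. It leaves open the exact complexity for $P(s)=s^\alpha$ with unbounded speeds.

\appendix

\section{Slightly Longer Processing Times}\label{app:robust}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Take an optimal schedule that follows a priority order, and let $F$ be its flow. Its maximal processing and idle intervals cut the real line into at most $4n$ \emph{pieces}. Piece $q=[\alpha_q,\beta_q]$ has length $\ell_q$ and the weight $w_q$ of its job. Idle pieces have weight zero and contribute nothing to the sums below. Thus $\sum_qw_q\ell_q\le F$.

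We find extensions $e_q\ge0$ with $\sum_qw_qe_q=O(\eps)F$ such that
\begin{equation}\label{eq:star}
\text{every interval $[u,t]$ shares length at least $\eta(t-u)$ with a piece $q$ with $\beta_q+e_q>t$.}
\end{equation}
This suffices. Let $d_j$ be $C_j$ plus the extensions of the pieces of $j$. By~\eqref{eq:star}, the jobs with windows in $[u,t)$ have total processing time at most $(1-\eta)(t-u)$. So Fact~\ref{f:edf} applies to the longer jobs.

Start with $e_q=\eps\ell_q$. Put $B=8n/\eps$, and consider the \emph{scales} $\theta=B^a$ with $a\in\mathbb Z$. A piece is \emph{critical} for $\theta$ if $\theta/B^2\le\ell_q\le B\theta$, which holds for at most four scales. Hence we can select a residue class of $a$ modulo $1/\eps$ such that the sum of $w_q\ell_q$, over the selected scales and their critical pieces, is at most $4\eps F$.

For each selected $\theta$ and each $t$, we provide a piece with $\beta_q+e_q>t$ that shares length at least $\theta/B^2$ with $[t-3\theta,t]$. Taking the largest selected $\theta\le(t-u)/3$ then gives~\eqref{eq:star}.

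Let $Y=[t-\theta,t-\theta/B]$. If a piece longer than $B\theta$ meets $Y$, it is as required. Otherwise call $t$ \emph{open}. For open $t$, we have $\int_Y\frac{dx}{t-x}=\ln B$. The pieces shorter than $\theta/B^2$ have total length at most $\theta/B$, so they contribute at most $1$ to this integral. With $y_q=\max(\theta/B,t-\beta_q)$, it follows that
\[
\sum_{q\text{ critical, meeting }Y}\frac{\ell_q}{y_q}\ge\ln B-1\ge\frac{\ln B}2 .
\]
For a critical piece $q$ and a power of two $e\in(\theta/B,2\theta]$, let the pair $(q,e)$ \emph{cover} the interval $[\alpha_q+\theta/B,\beta_q+e)$ at cost $w_qe$. Give this pair the fractional value $4\ell_q/(e\ln B)$. Using, for each $q$ that meets $Y$, the smallest $e>y_q$ shows that every open $t$ is covered to an extent of at least $1$. There are $O(\log B)$ choices of $e$, so the fractional cost is $O(\sum_{q\text{ critical}}w_q\ell_q)$.

The linear program for covering points by finitely many intervals is totally unimodular. So there is an integral cover of no greater cost. For each chosen pair $(q,e)$, add $e$ to $e_q$. If $(q,e)$ covers $t$, then $q$ starts by time $t-\theta/B$, ends after $t-2\theta$, and has length at least $\theta/B^2$. Hence it is as required. Over all selected scales, the cost is $O(\eps)F$.
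\end{proof}

\section{Continuous Speeds}\label{app:cont}

\begin{corollary}
Let $P$ be convex and strictly increasing on $[0,H]$ or $[0,\infty)$, with $P(0)=0$. Suppose $P$ can be evaluated to any relative accuracy in polynomial time. Then FE-ICUA admits an FPTAS and FE-ICWA admits a PTAS.
\end{corollary}

\begin{proof}
By convexity, each job may run at one speed. Fix an allowed rational speed $s>0$, and let $U$ be the cost of some schedule at this speed. Job $1$ runs at speed at most $s$ or at least $s$, so $\OPT\ge L:=\min(w_1,P(s))\,v_1/s$. In a schedule of cost at most $U$, job $j$ has speed at least $w_jv_j/U$.

Lowering speeds does not increase the energy. If we use the old completion order as a priority order, it delays each job by at most the total added processing time. So capping the speeds at $(\sum_jv_j)(\sum_jw_j)/(\eps L)$ costs at most $\eps L$.

Now round all speeds down to powers of $1+\eta$. By Lemma~\ref{lem:robust}, this costs a factor $1+O(\eps)$. For unit weights we can take $\eta=\eps/n$ instead, since each job is delayed by at most $\eta$ times the total flow. In both cases polynomially many speeds remain, and Theorem~\ref{thm:ptas} or Theorem~\ref{thm:fptas} applies.
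\end{proof}

\end{document}
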